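\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{{\bf x}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cF}{{\cal F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A Sharp Threshold for Testing Dynamical System Variables for Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carroll compared nonlinear observability, a continuity statistic $\Phi$ and the training error of a reservoir computer, and suggested from numerical evidence that $\Phi\ge0.3$ marks a variable as suitable for reconstruction. I prove a threshold of this kind for flows that are exponentially mixing of all orders, and find its best possible value. The threshold is a binomial tail probability. It is at most $3/16$ for the neighborhood sizes that Carroll tabulates, and tends to $0.05$ for large neighborhoods. If $\Phi$ stays above it by a fixed margin as the record grows, then the past of the measured variable determines the state almost surely, and the reservoir error can be made arbitrarily small. The result concerns one deterministic orbit and a prescribed variable, and the invariant measure may be fractal. For a sufficiently long embedding of full rank, a modified statistic converges to $1/q$, where $q$ is the number of states that produce the same signal. The hypotheses are verified for the classical Lorenz attractor.
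\end{abstract}
\maketitle

{\bf Before a dynamical system is reconstructed from one signal, it is useful to know whether the signal contains the necessary information. A common check asks whether points that are close in a delay embedding are also close in the system to be recovered. The check produces a score between 0 and 1, and the passing score has been chosen from experience. This paper derives it. In an ergodic system, a signal that does not determine the state leaves an ambiguity at least as bad as a fair coin toss. In a rapidly mixing system, the near neighbors of a point behave like independent tosses. Together these facts give an exact ceiling on the score of an inadequate signal.}

\section{Introduction}

How large must a continuity statistic be before a variable can be trusted for reconstruction? Carroll \cite{carroll} studied this question for five chaotic systems. He compared symbolic observability \cite{bianco}, a normalized form $\Phi$ of the continuity statistic of \cite{pch}, and the training error $\Delta_{RC}$ of a reservoir computer. The three did not always agree, but large $\Phi$ usually came with small $\Delta_{RC}$, and he proposed $0.3$ as a working threshold. Pecora and Carroll have since extended the method to other topological properties \cite{pc}. I know of no proof that any threshold is valid.

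For independent samples, the limiting behavior of nearest neighbors is classical \cite{cover} and leads to consistent measures of functional dependence \cite{ac}. For deterministic orbits, the closest result I know is \'Spiewak's analysis \cite{spiewak} of false nearest neighbors \cite{kennel}. For typical observables, he shows that the false fraction tends to 0 when the embedding dimension exceeds that of the phase space. Under rapid decay of correlations, it tends to 1 when the embedding dimension is below that of the invariant measure. A prescribed variable need not be typical. The Lorenz $z$ variable, for example, remains ambiguous in every embedding dimension \cite{sym}. Such intermediate cases decide the threshold, and they call for the joint law of several neighbors.

The statistic $\Phi$ asks that $l$ out of $k$ neighbors remain close. Write
\begin{equation}
P_{k,l}(p)=\sum_{j=l}^k\binom kj p^j(1-p)^{k-j}.
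\end{equation}
The main result, Theorem \ref{main}, is that the optimal threshold is $P_{k,l}(1/2)$. When the target is the full state and the embedding retains all the information in the signal, the theorem gives
\begin{equation}
\langle\sqrt\theta\rangle\,P_{k,l}(1/q)-o(1)\le\Phi\le P_{k,l}(1/q)+o(1).
\label{summary}
\end{equation}
Here $\theta$ is the observability index of the embedding, and $q$ counts the states that share a signal. The best attainable reservoir error is zero exactly when $q=1$, so eq.~(\ref{summary}) connects all three kinds of statistic.

The next three sections treat observability, continuity and reservoir computers in turn. The statistics are then compared, first in general and then for Carroll's five systems. No simulations were performed, and all numerical measurements quoted are from \cite{carroll}.

\section{Nonlinear Observability}

Let $\varphi_t$ be the flow of $\dot\xi=f(\xi)$ in $\mathbb R^D$, with $f$ locally Lipschitz. Let $\mu$ be an invariant probability measure on a compact invariant set $K$, and write $\langle\cdot\rangle$ for an average over $\mu$. The sampling map is $T=\varphi_{t_s}$. The orbit is $\xi_i=T^i\xi_0$, with $\xi_0$ drawn from $\mu$, and the signal is $s_i=h(\xi_i)$ for a $C^2$ function $h$. The delay vectors are $X_i=H(\xi_i)$, where
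\[
H(\xi)=\big(h(\xi),h(\varphi_\tau\xi),\ldots,h(\varphi_{(d-1)\tau}\xi)\big)
\]
and $\tau$ is a positive multiple of $t_s$.

The target of the reconstruction is $Y_i=G(\xi_i)$, with $G:K\to\mathbb R^{d'}$ continuous and not almost everywhere constant. I assume throughout that the target has its own dynamics, $Y_{i+1}=S(Y_i)$ for a measurable $S$. This holds for the full state, and for a delay vector of a second variable that is long enough to predict itself. These are the two types of comparison in \cite{carroll}.

Two hypotheses will be used.
\begin{itemize}
\item[(M)] \emph{Exponential mixing of all orders.} For some $m$ and every $r\ge2$ there are $C_r,\gamma_r>0$ such that, for smooth $v_j$ and integers $n_j$ with mutual distances at least $g$,
\[
\Big|\Big\langle\prod_{j=1}^r v_j\circ T^{n_j}\Big\rangle-\prod_{j=1}^r\langle v_j\rangle\Big|
\le C_re^{-\gamma_rg}\prod_{j=1}^r\|v_j\|_{C^m}.
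\]
\item[(N)] \emph{No stops or exact repeats.} Almost everywhere, $V(\xi)=\frac{d}{dt}H(\varphi_t\xi)|_{t=0}$ is nonzero, and $H(T^n\xi)\ne H(\xi)$ for all $n\ne0$.
\end{itemize}

The observability matrix $O_s$ is the Jacobian of $(h,{\cal L}_fh,\ldots,{\cal L}_f^{D-1}h)$, where ${\cal L}_f$ is the Lie derivative. The observability index of \cite{lam} is the ratio of the extreme eigenvalues of $O_s^TO_s$. I use the same index for the delay embedding. Suppose that $f$ is $C^1$ and that $G$ is a $C^1$ embedding near $K$, so that $Y$ is the state in some coordinates. Let $\sigma_-(\xi)$ and $\sigma_+(\xi)$ be the minimum and maximum of $|DH(\xi)v|/|DG(\xi)v|$ over $v\neq0$, and set
\begin{equation}
\theta=(\sigma_-/\sigma_+)^2,
\end{equation}
with $\theta=0$ if $\sigma_+=0$. Thus $\theta>0$ exactly where $DH$ has rank $D$.

\subsection{Counting the states behind a signal}

Rank is a local property. To measure global ambiguity, let $\cP_n$ be the $\sigma$-algebra generated by the $s_j$ with $j\le n$. Let $p_X(\xi)$ be the conditional probability that $Y_0=G(\xi)$, given that $X_0=H(\xi)$. Call the embedding \emph{complete} if $X_0$ generates $\cP_0$ up to null sets. The following lemma is a one-sided form of a familiar consequence of Rokhlin's skew product theorem \cite{glasner}.

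\begin{lemma}\label{count}
If $T$ is ergodic, there is a constant $q\in\{1,2,\ldots,\infty\}$ such that the law of $Y_0$ given $\cP_0$ is almost surely uniform on $q$ points. Here $q=\infty$ means that this law has no atoms. For every $d$ and $\tau$ we have $p_X\le1/q$ almost everywhere, with equality for a complete embedding.
\end{lemma}

\begin{proof}
For $n\ge0$ let $\pi_n$ be the law of $Y_0$ given $\cP_n$, and put $c(\pi)=\sum_y\pi\{y\}^2$. The law of $Y_n$ given $\cP_n$ is the image of $\pi_n$ under $S^n$. Taking an image cannot decrease $c$, so stationarity gives $\E c(\pi_0)\ge\E c(\pi_n)$.

List the atoms $y_j$ of $\pi_0$ in a $\cP_0$-measurable way. Since $\E[\pi_n\{y_j\}\mid\cP_0]=\pi_0\{y_j\}$,
\[
\E c(\pi_n)\ge\E\sum_j\pi_n\{y_j\}^2
=\E c(\pi_0)+\E\sum_j(\pi_n\{y_j\}-\pi_0\{y_j\})^2 .
\]
Hence $\pi_n$ and $\pi_0$ have the same atoms with the same masses.

Put $p=\pi_0\{Y_0\}$. Then $p\circ T=(S_*\pi_1)\{SY_0\}\ge\pi_1\{Y_0\}=p$. Both sides have the same mean, so $p$ is invariant and therefore constant. Given $\cP_0$, the point $Y_0$ has law $\pi_0$, so $\pi_0$-almost every point has mass $p$. Thus either $p=0$ or $\pi_0$ is uniform on $q=1/p$ points.

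Finally, $X_0$ is $\cP_n$-measurable for $n=(d-1)\tau/t_s$. The law of $Y_0$ given $X_0$ is an average of the $\pi_n$, so it has no atom heavier than $1/q$. For a complete embedding this law is $\pi_0$.
\end{proof}

\subsection{Analytic systems}

For analytic systems, nondegeneracy and completeness are easy to obtain. The use of analyticity to reduce a signal to finitely many samples is standard; see \cite{sontag}.

\begin{lemma}\label{analytic}
Let $f$ and $h$ be real analytic.

(a) If $T$ is ergodic, a function analytic near $K$ is either zero almost everywhere or nonzero almost everywhere. If (M) holds and $h$ is not almost everywhere constant, then (N) holds.

(b) There is $d_0$ with the following property. If $d\ge d_0$ and $\tau\le1/d_0$, then $X_0$ and the sampled past each determine the signal at all real times, the embedding is complete, and $\ker DH\subset\ker O_s$ on $K$.
\end{lemma}

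\begin{proof}
(a) Suppose that the function vanishes on a set of positive measure. By Fubini's theorem and analyticity in time, it vanishes identically along a positive measure set of orbits. By ergodicity it vanishes almost everywhere. If this happened for ${\cal L}_fh$ or for $h\circ T^n-h$, then $h$ would be invariant under a power of $T$, and mixing would make it constant.

(b) The functions $t\mapsto h(\varphi_t\xi)-h(\varphi_t\xi')$ and $t\mapsto D(h\circ\varphi_t)(\xi)v$, with $\xi,\xi'\in K$ and $|v|=1$, form analytic families with compact parameter sets. The number of components of a fiber of a relatively compact subanalytic set is uniformly bounded \cite{bm}. So there is $d_0$ such that any of these functions with $d_0$ zeros in $[0,1]$ vanishes identically. This proves the claims about the signal and the kernel. The map $H$ and the map from a state to its sampled past are continuous on the compact set $K$ and have the same fibers. They therefore generate the same $\sigma$-algebra.
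\end{proof}

\section{Continuity}

Fix $1\le l\le k$; these are $N_\varepsilon$ and $N_\delta$ in \cite{carroll}. In a record of length $N$, let $j_1(i),\ldots,j_k(i)$ index the $k$ nearest neighbors of $X_i$ in order, excluding $i$ itself. Ties may be broken arbitrarily. Let $\varepsilon(i)$ be the $l$th smallest distance $|Y_j-Y_i|$ among these neighbors, and let $\varepsilon_0(i)\le\varepsilon(i)$ be the $l$th smallest among all $j\ne i$. Carroll's statistic and the modification proposed here are
\begin{equation}
\Phi_N=\frac1N\sum_{i=1}^N\frac{\varepsilon_0(i)}{\varepsilon(i)},\qquad
\Psi_N=\frac1N\sum_{i=1}^N\left(\frac{\varepsilon_0(i)}{\varepsilon(i)}\right)^{1/\sqrt{\ln N}},
\end{equation}
with $0/0=1$. For $N\ge3$ we have $\Phi_N\le\Psi_N$.

\subsection{Neighbors in a long record}

Let $\mu_\bx$ be the conditional measure of $\mu$ given $H=\bx$. Define a law $\lambda$ on $K^{k+1}$ by drawing $a$ from $\mu$ and then drawing $k$ independent points from $\mu_{H(a)}$. Let $M_N$ be the empirical distribution of the tuples $(\xi_i,\xi_{j_1(i)},\ldots,\xi_{j_k(i)})$, $1\le i\le N$.

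\begin{theorem}\label{neighbors}
Under (M) and (N), $M_N\to\lambda$ weakly, in probability.
\end{theorem}

The proof borrows the moment method for Poisson limits under multiple mixing \cite{dfl}, the idea of marking each visit by its position \cite{ps}, and the exclusion of quick returns by decay of correlations \cite{rs}. Here the neighborhoods are centered on points of the same orbit, and no density is assumed. Motion along the flow supplies the regularity that a density would otherwise provide.

\begin{proof}
Write $\chi(t)=\min\{1,\max\{t,0\}\}$, $B(\bx,r)=\{\xi\in K:|H(\xi)-\bx|\le r\}$ and $F_\bx(r)=\mu(B(\bx,r))$. The differentiation theorem for Radon measures \cite{mattila} gives two facts for $H_*\mu$-almost every $\bx$. First, $\liminf_{r\to0}F_\bx(r)/r^d>0$. Second, for each member of any fixed countable family of bounded Borel functions, its $\mu$-average over $B(\bx,r)$ tends to its $\mu_\bx$-integral as $r\to0$.

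Hypothesis (M) extends to Lipschitz functions $Q$ on $K^r$, with new constants depending on $r$:
\begin{equation}
\Big|\E Q(\xi_{n_1},\ldots,\xi_{n_r})-\int Q\,d\mu^r\Big|\le C\|Q\|_{\rm Lip}\,e^{-\gamma g}.
\label{mix}
\end{equation}
To see this, approximate $Q$ using a smooth partition of unity of mesh $\eta$ in each variable, and apply (M) to each product. The error is at most $C\|Q\|_{\rm Lip}(\eta+\eta^{-r(D+m)}e^{-\gamma_rg})$. Choose $\eta$ to balance the terms.

\emph{Step 1: thin shells.} Let $K_c=\{|V|\ge c\}$. By (N), $\mu(K_c)\to1$ as $c\to0$. For all $\bx$, and for $r,w$ below a bound depending only on $c$,
\begin{equation}
\mu\{\xi\in K_c:r-w\le|H(\xi)-\bx|\le r\}\le C_c\sqrt w .
\label{shell}
\end{equation}
Indeed, consider an orbit segment of a small fixed duration $t_c$ that meets this set. Since $V$ is Lipschitz, the function $\psi(t)=|H(\varphi_t\xi)-\bx|^2$ satisfies
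\[
\ddot\psi=2|V|^2+2(H-\bx)\cdot\dot V\ge c^2
\]
almost everywhere on the segment. In the shell, $\psi$ lies in an interval of length at most $2rw\le w$. On each of its at most two monotone pieces, $\psi$ spends time at most $\sqrt{2w}/c$ in that interval. Averaging over segments with the invariant measure proves (\ref{shell}).

Taking $r=w$ gives $\mu(K_c\cap B(\bx,w))\le C_c\sqrt w$. In particular, $H_*\mu$ has no atoms.

\emph{Step 2: measuring distance by mass.} Put $w=N^{-3}$ and $\rho=N^{-1/(d+1)}$. For a center $a\in K$ with $\bx=H(a)$, define
\[
U(a,\xi)=N\int\chi\left(\frac{|H(\xi)-\bx|-|H(\xi')-\bx|}{w}\right)d\mu(\xi').
\]
This is a continuous nondecreasing function of $|H(\xi)-\bx|$, and its Lipschitz norm in $(a,\xi)$ is $O(N^4)$. For $0<u<N$, the set $\{U(a,\cdot)\le u\}$ equals $B(\bx,r_N)$ for a radius satisfying
\[
NF_\bx(r_N-w)\le u\le NF_\bx(r_N).
\]
For almost every $a$ and each fixed $u$, the first differentiation fact gives $r_N\le\rho$ eventually. The second fact and (\ref{shell}) give
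\[
F_\bx(r_N)-F_\bx(r_N-w)\le C_cN^{-3/2}+\big(\mu_\bx(K\setminus K_c)+o(1)\big)F_\bx(r_N).
\]
Letting $N\to\infty$ and then $c\to0$ shows that $NF_\bx(r_N)\to u$. Hence, for almost every $a$, every $u>0$ and every continuous $v$,
\begin{equation}
N\int_{U(a,\cdot)\le u}v\,d\mu\longrightarrow u\int v\,d\mu_\bx .
\label{intensity}
\end{equation}

\emph{Step 3: no quick returns.} For small $\eta$, apply (\ref{mix}) to $\chi(|V(\xi)|/c-1)\,\chi(2-|H(\xi)-H(\xi')|/\eta)$. With Step 1, this gives
\begin{equation}
\mu\{\xi\in K_{2c}:|H(T^n\xi)-H(\xi)|\le\eta\}\le C_c\big(\sqrt\eta+\eta^{-1}e^{-\gamma|n|}\big).
\label{return}
\end{equation}
For $\eta=n^{-4}$ the bound is summable. Use the Borel--Cantelli lemma for large $|n|$ and (N) for the remaining $n$. It follows that
\[
R_\kappa=\{\xi:|H(T^n\xi)-H(\xi)|\ge\kappa n^{-4}\text{ for all }n\ne0\}
\]
increases to a set of full measure as $\kappa\downarrow0$.

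\emph{Step 4: isolated visits.} Two centers $a,a'$ are needed to control the variance of $M_N$. Fix nonnegative Lipschitz functions $v,v'$ on $[0,\infty)\times K$ that vanish for $u\ge u_0$. Put $L=\lceil\ln^2N\rceil$ and $L'=\lceil\ln^3N\rceil$. Suppressing the dependence on the centers, define
\begin{align*}
A(\xi)&=1-\exp[-v(U(a,\xi),\xi)-v'(U(a',\xi),\xi)],\\
\hat A(\xi)&=\chi\big(u_0+1-\min\{U(a,\xi),U(a',\xi)\}\big),\\
\tilde A(\xi)&=A(\xi)\prod_{0<|n|\le L}\big(1-\hat A(T^n\xi)\big),\\
\omega&=\chi\big(2u_0+4-N\langle\hat A\rangle\big).
\end{align*}
Jointly in all variables, $A$, $\hat A$ and $\omega$ have Lipschitz norms $N^{O(1)}$. Since $T^{\pm1}$ are Lipschitz on $K$, the norm of $\tilde A$ is $e^{O(L)}$.

Let $B=\{U(a,\cdot)\le u_0+1\}$, and define $B'$ in the same way from $a'$. The function $\hat A$ equals 1 wherever $A>0$ and vanishes outside $B\cup B'$. For almost every pair of centers, $B$ and $B'$ are eventually disjoint. By (\ref{intensity}), $\omega\to1$ and
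\[
N\langle A\rangle\to\Lambda(a,a')=\iint(1-e^{-v})\,du\,d\mu_{H(a)}+\iint(1-e^{-v'})\,du\,d\mu_{H(a')}.
\]
Wherever $\omega>0$, we have $N\langle\tilde A\rangle\le N\langle A\rangle\le N\langle\hat A\rangle\le2u_0+4$.

I claim that $N\langle A-\tilde A\rangle\to0$ in $\mu^2$-measure. The difference is supported on points of $B\cup B'$ that visit this set again within $L$ steps, forward or backward. For large $N$, a return from $B$ to $B$ requires $\xi\notin R_\kappa$, because $2\rho<\kappa L^{-4}$. Moreover,
\[
N\mu(B\setminus R_\kappa)\to(u_0+1)\,\mu_{H(a)}(K\setminus R_\kappa),
\]
and this limit tends to zero with $\kappa$. A passage from $B$ to $B'$ eventually requires $|H(T^n\xi)-H(a')|\le\rho$ for some $|n|\le L$. Integrate $N$ times the measure of such $\xi\in B$ over $a'\in K_c$. By Step 1 the result is at most $N\mu(B)(2L+1)C_c\sqrt\rho$, which tends to zero. The other two cases are symmetric, and the claim follows.

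\emph{Step 5: the Poisson limit.} Choose $I,I'$ uniformly from $\{1,\ldots,N\}$, independently of each other and of the orbit. Take $a=\xi_I$ and $a'=\xi_{I'}$. Let $\Pi$ be the point process with points $(U(\xi_I,\xi_j),\xi_j)$ for $j\ne I$, and define $\Pi'$ from $I'$. I will show that, for Lipschitz $Q$,
\begin{equation}
\E\big[Q(\xi_I,\xi_{I'})e^{-\Pi(v)-\Pi'(v')}\big]\to\int Q\,e^{-\Lambda}\,d\mu^2,
\label{laplace}
\end{equation}
where $\Pi(v)$ is the sum of $v$ over the points of $\Pi$.

We may assume $|I-I'|>2L'$. Let $J$ be the set of indices farther than $L'$ from both centers. With probability tending to 1, the indices outside $J$ contribute nothing to $\Pi(v)$. Indeed, by Step 2 only points within distance $\rho$ of $X_I$ contribute. Indices near $I$ are then excluded by $\xi_I\in R_\kappa$, and indices near $I'$ by summing (\ref{return}) with $\eta=\rho$. The same holds for $\Pi'(v')$.

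By (\ref{mix}), $\omega(\xi_I,\xi_{I'})\to1$ in probability. By (\ref{mix}), Step 4 and bounded convergence, $\E[\omega\sum_{j\in J}(A-\tilde A)(\xi_j)]\to0$. The left side of (\ref{laplace}) is therefore
\[
\E\Big[Q\,\omega\prod_{j\in J}\big(1-\tilde A(\xi_j)\big)\Big]+o(1).
\]
Let $e_r$ be the sum of $\prod\tilde A(\xi_j)$ over the $r$-element subsets of $J$. There are three kinds of subset.
\begin{itemize}
\item If some gap is at most $L$, the product is zero by the definition of $\tilde A$.
\item There are $O(N^{r-1}L')$ subsets whose smallest gap lies in $(L,L']$. Bound $\tilde A$ by $\hat A$ and use (\ref{mix}). Each contributes $O(N^{-r})+N^{O(1)}e^{-\gamma L}$ to $\E[\omega e_r]$, so their total is $o(1)$.
\item The other $(1+o(1))N^r/r!$ subsets have all gaps above $L'$. Each contributes $\int Q\,\omega\langle\tilde A\rangle^rd\mu^2$ to $\E[Q\,\omega e_r]$, with error at most $e^{O(L)-\gamma L'}$.
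\end{itemize}
Thus $\E[Q\,\omega e_r]\to\int Q\Lambda^r\,d\mu^2/r!$. The Bonferroni inequalities give
\[
\Big|\prod_{j\in J}(1-\tilde A(\xi_j))-\sum_{r<R}(-1)^re_r\Big|\le e_R,
\]
and $\limsup\E[\omega e_R]\le(2u_0+4)^R/R!$. Letting $R\to\infty$ proves (\ref{laplace}).

Convergence of Laplace functionals implies convergence in law \cite{kallenberg}. So $(\xi_I,\Pi)$ and $(\xi_{I'},\Pi')$ converge jointly to two independent copies of a point $a$ with law $\mu$, together with a Poisson process of intensity $du\otimes\mu_{H(a)}$. The $u$-coordinates of this process are distinct, and the states attached to its first $k$ points are independent with law $\mu_{H(a)}$. Since $U$ is nondecreasing in distance, these points correspond to the $k$ nearest neighbors.

By the continuous mapping theorem, the tuples at $I$ and $I'$ converge jointly to $\lambda\otimes\lambda$. For continuous $\psi$, the first two moments of $\int\psi\,dM_N$ therefore tend to $\int\psi\,d\lambda$ and its square. This proves the theorem.
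\end{proof}

\section{Reservoir Computers}

After its transient, a reservoir with the echo state property has node values that are functions of the past input. For bounded node values, the ergodic theorem shows that the least squares training error converges to the $L^2(\mu)$ distance from $Y_0$ to the span of these functions and the constants. Normalize this error by the standard deviation of the target. Its limit is then at least
\begin{equation}
\Delta_*=\frac{\|Y_0-\E[Y_0\mid\cP_0]\|_2}{\|Y_0-\E Y_0\|_2}.
\end{equation}

Gonon and Ortega \cite{go} proved that every square integrable function of the past of an input process can be approximated in $L^2$ by echo state networks with linear readouts, for any bounded, continuous, nonconstant activation. So $\Delta_*$ is the infimum of the limiting training error over reservoirs. By the definition of $q$,
\begin{equation}
\Delta_*=0\quad\Longleftrightarrow\quad q=1.
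\label{floor}
\end{equation}

Theorem \ref{neighbors} also gives a way to find $\Delta_*$ without building a reservoir. With $k=1$ it yields, in probability,
\[
\frac1{2N}\sum_{i=1}^N|Y_i-Y_{j_1(i)}|^2\to\|Y_0-\E[Y_0\mid X_0]\|_2^2 .
\]
For a complete embedding the limit is the squared numerator of $\Delta_*$. Estimators of this type go back to the delta test \cite{pi}.

\section{Comparison of the Statistics}

Below, $o(1)$ denotes a quantity that tends to zero in probability as $N\to\infty$, with the sampling step and all other parameters fixed.

\begin{theorem}\label{main}
Assume (M) and (N).

(a) For every embedding dimension and delay,
\[
\Phi_N\le\Psi_N\le\langle P_{k,l}(p_X)\rangle+o(1)\le P_{k,l}(1/q)+o(1).
\]
In particular, suppose that for some $\eta>0$ the probability that $\Phi_N>P_{k,l}(1/2)+\eta$ does not tend to zero. Then $q=1$ and $\Delta_*=0$.

(b) If $f$ is $C^1$ and $G$ is a $C^1$ embedding, then
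\[
\Phi_N\ge\langle\sqrt\theta\,P_{k,l}(p_X)\rangle-o(1).
\]

(c) If, in addition, the embedding is complete and $\theta>0$ almost everywhere, then $\Psi_N=P_{k,l}(1/q)+o(1)$. For $k=l=1$ the limit is $1/q$.

(d) The threshold in (a) is optimal. For every $k,l$ and $\eta>0$, there is an example satisfying all these hypotheses with $\Delta_*>1-\eta$ and $\Phi_N\ge P_{k,l}(1/2)-\eta-o(1)$.
\end{theorem}

\begin{proof}
(a) Partition a box containing $G(K)$ into $O(N^{d'/(d'+1)})$ cubes of diameter at most $\zeta=N^{-1/(d'+1)}$. If $\varepsilon_0(i)>\zeta$, the cube containing $Y_i$ holds at most $l$ samples. So $\varepsilon_0(i)\le\zeta$ for all but $o(N)$ indices.

Fix $\eta>0$. An index with $\varepsilon_0\le\zeta$ and $\varepsilon>\eta$ contributes a term of size at most $(\zeta/\eta)^{1/\sqrt{\ln N}}$, which tends to zero. Hence
\[
\Psi_N\le M_N\{\varepsilon\le\eta\}+o(1).
\]
The radius $\varepsilon$ is a continuous function of the tuple, so this event is closed. Theorem \ref{neighbors} bounds the right side by $\lambda\{\varepsilon\le\eta\}+o(1)$. As $\eta\downarrow0$, this probability decreases to $\lambda\{\varepsilon=0\}$.

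Under $\lambda$, given the center $a$, each neighbor independently has the same target value as $a$ with probability $p_X(a)$. Therefore $\lambda\{\varepsilon=0\}=\langle P_{k,l}(p_X)\rangle$. Lemma \ref{count} gives $p_X\le1/q$, and $1/q\le1/2$ unless $q=1$. Since $P_{k,l}$ is increasing, (a) follows using (\ref{floor}).

(b) By compactness and differentiability, there is $e=e(\eta)>0$, tending to zero with $\eta$, such that $|Y_j-Y_i|\le\eta$ implies
\[
(\sigma_--e)|Y_j-Y_i|\le|X_j-X_i|\le(\sigma_++e)|Y_j-Y_i|,
\]
with $\sigma_\pm$ evaluated at $\xi_i$. I claim that
\begin{equation}
\varepsilon<\eta\quad\Longrightarrow\quad\frac{\varepsilon_0}{\varepsilon}\ge\frac{\max\{\sigma_--e,0\}}{\sigma_++e}.
\label{local}
\end{equation}
This is clear if $\varepsilon_0=\varepsilon$. Otherwise some point within target distance $\varepsilon_0$ is missing from the $k$ neighbors of $X_i$. The distance $\delta$ to the $k$th neighbor is then at most $(\sigma_++e)\varepsilon_0$. The neighbor that realizes $\varepsilon$ gives $(\sigma_--e)\varepsilon\le\delta$, which proves (\ref{local}).

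For fixed $\alpha>0$, raise the bound in (\ref{local}) to the power $\alpha$ and multiply by the indicator of $\{\varepsilon<\eta\}$. This is a bounded lower semicontinuous function of the tuple. Apply Theorem \ref{neighbors}, keep only the event $\{\varepsilon=0\}$ in the limit, and let $\eta\to0$. The result is
\begin{equation}
\frac1N\sum_i(\varepsilon_0/\varepsilon)^\alpha\ge\langle\theta^{\alpha/2}P_{k,l}(p_X)\rangle-o(1).
\label{power}
\end{equation}
The case $\alpha=1$ is (b).

(c) For large $N$, $\Psi_N$ is at least the left side of (\ref{power}). Let $\alpha\to0$, use $p_X=1/q$, and combine with (a).

Part (d) is proved in Sec.~\ref{lorenz}.
\end{proof}

Table \ref{thresholds} lists the thresholds for the pairs given in \cite{carroll}. There $l$ is the 95\% quantile of the number of heads in $k$ fair tosses, so the threshold tends to $0.05$ as $k\to\infty$.

\begin{table}[h]
\caption{Optimal thresholds, to three decimals. The empirical threshold in \cite{carroll} was $0.3$.}
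\label{thresholds}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$k=N_\delta$&5&6&7&8&9&10&21\\
$l=N_\varepsilon$&4&5&6&6&7&8&14\\
\hline
$P_{k,l}(1/2)$&0.188&0.109&0.063&0.145&0.090&0.055&0.095\\
\hline
\end{tabular}
\end{table}

Carroll lets the neighborhood size vary between index points. Suppose that $(k,l)$ is selected from a finite list by any rule at all. The proof of (a) applies with $\varepsilon$ replaced by its minimum over the list. A valid threshold is then the probability that, for some listed pair, the first $k$ tosses of a fair coin include at least $l$ heads. For the tabulated pairs with $5\le k\le10$, this means at most one tail in five tosses or at most two in eight. The probability is $\frac6{32}+\frac{10}{32}\cdot\frac18=\frac{29}{128}<0.23$.

Ergodicity alone gives no threshold below 1. Take the rotation $\xi=(\cos2\pi t,\sin2\pi t)$, with target $\xi$, signal $\cos4\pi t$, $d=2$ and $\tau=t_s=\sum_{n\ge1}3^{-n!}$. The map $H$ winds the circle twice around an ellipse, so $q=2$ and $\Delta_*=1$. For $Z=3^{n!}$ and $N=Z^2$, the samples form $Z$ equally spaced clusters of $Z$ points, each of diameter $O(Z^{1-n})$. Since $Z$ is odd, the images of distinct clusters are at least a constant times $1/Z$ apart. All $k$ neighbors of a point therefore lie in its own cluster. Along a curve $\sigma_-=\sigma_+$, so the argument for (\ref{local}) gives $\Phi_N\to1$ along these $N$.

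The remaining subsections find $q$ for all 17 variables in \cite{carroll}, with the full state as target. For this purpose $\mu$ need only be ergodic for the flow, with compact support and no constant variable. The signal is taken to be known at all negative times. For the four polynomial systems, Lemma \ref{analytic} shows that a finely sampled past is equivalent, and that it determines the signal for all time. The symbol $\delta$ denotes the difference between two bounded orbits with the same signal. Table \ref{systems} collects the answers.

\begin{table}[h]
\caption{The number $q$ of states compatible with the past of each variable. The entries with $q=2$ assume that $\mu$ has the reflection symmetry of the equations.}
\label{systems}
\begin{tabular}{|l|c|c|}
\hline
System&$q=1$&$q=2$\\
\hline
R\"ossler&$x,y,z$&\\
Lorenz&$x,y$&$z$\\
Chua&$x,y,z$&\\
Hyperchaotic R\"ossler&$x,y,z,w$&\\
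H\'enon--Heiles&$x,u$&$y,v$\\
\hline
\end{tabular}
\end{table}

\subsection{R\"ossler System}

The equations are $\dot x=-y-z$, $\dot y=x+0.2y$, $\dot z=0.2+z(x-5.7)$. The signal $y$ gives $x$ and then $z$ by differentiation. The signal $z$ cannot vanish on an interval, so it gives $x$ on a dense set of times and hence at all times; then $y$ follows. For the signal $x$ we have $\delta\dot y=0.2\,\delta y$, and boundedness forces $\delta y=\delta z=0$.

Thus $q=1$ in all three cases. The comparatively large error $\Delta_{RC}=0.048$ reported for $z$ is not forced by missing information.

\subsection{Lorenz System}\label{lorenz}

The equations are $\dot x=10(y-x)$, $\dot y=x(28-z)-y$, $\dot z=xy-\frac83z$. The attractor has a unique physical measure $\mu$, and is the support of that measure \cite{tucker,appv}. By uniqueness, $\mu$ is invariant under $(x,y,z)\mapsto(-x,-y,z)$.

The signal $x$ gives $y$ and then $z$. For the signal $y$ we have $\delta\dot x=-10\,\delta x$, so boundedness gives $\delta x=0$. Both have $q=1$.

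Given $z$, the pair $(x,y)$ solves a linear system with trace $-11$. The Wronskian of two solutions is a multiple of $e^{-11t}$, so two solutions bounded on the whole line are proportional. The product $xy=\dot z+\frac83z$ is known and is not identically zero, so the factor is $\pm1$. By symmetry $q=2$, and
\[
\Delta_*^2=\frac{\langle x^2+y^2\rangle}{\langle x^2+y^2\rangle+{\rm Var}\,z}.
\]

To verify (M), I use two estimates from Ara\'ujo and Melbourne's proof of exponential mixing \cite[Secs.~2--4]{am}. On their suspension model of the flow, let $\cF$ be the $\sigma$-algebra of the quotient by stable leaves. There are $C,c,m$ such that, for $t\ge0$, smooth $v$ and bounded $\cF$-measurable $W$,
\begin{align*}
|{\rm Cov}(v,W\circ\varphi_t)|&\le Ce^{-ct}\|v\|_{C^m}\|W\|_\infty,\\
\|v\circ\varphi_t-\E[v\circ\varphi_t\mid\cF]\|_1&\le Ce^{-ct}\|v\|_{C^m}.
\end{align*}
The first is their Theorem 2.1 applied to the average of $v$ over stable leaves. The second is the approximation by which their Sec.~3 reduces the flow to its quotient.

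The passage to higher orders is a standard argument (compare \cite{dolgopyat}). For times $0=t_1<t_2<\cdots<t_r$, put
\[
W=\prod_{j\ge2}\E[v_j\circ\varphi_{t_j-t_2/2}\mid\cF].
\]
Normalize the $C^m$ norms to 1. By the second estimate, $W\circ\varphi_{t_2/2}$ differs from $\prod_{j\ge2}v_j\circ\varphi_{t_j}$ by $O(e^{-ct_2/2})$ in $L^1$. By the first, its covariance with $v_1$ is $O(e^{-ct_2/2})$. Induction on $r$ proves (M), and Lemma \ref{analytic} gives (N).

Up to nonzero constants, the determinants of $O_s$ for the signals $x,y,z$ are
\[
x,\qquad \tfrac{224}{3}x-10y(28-z)-2x^2y,\qquad 10y^2-(28-z)x^2 .
\]
The attractor contains the unstable manifold of the origin. Along it $z\to0$ and $y/x\to\kappa$ at the origin, where $\kappa>2$ solves $10\kappa^2-9\kappa-28=0$. There the three expressions are asymptotic to $x$, $28(\frac83-10\kappa)x$ and $9\kappa x^2$. So none vanishes on the whole support of $\mu$, and by Lemma \ref{analytic} each is nonzero almost everywhere.

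Theorem \ref{main} now gives the following statements with no unverified hypothesis. For the signal $z$, and for every $d$ and $\tau$,
\[
\Phi_N\le P_{k,l}(1/2)+o(1).
\]
For $d\ge d_0$, $\tau\le1/d_0$ and $k=l=1$, the statistic $\Psi_N$ converges in probability to $1$, $1$ and $1/2$ for $x$, $y$ and $z$. Carroll's measured values of $\Phi$ were $0.37$, $0.39$ and $0.048$. The first two lie above every threshold in Table \ref{thresholds}, and the third lies below every one.

\begin{proof}[Proof of Theorem \ref{main}(d)]
Use the signal $z$, with $d\ge d_0$ and $\tau\le1/d_0$. Write the state in the coordinates
\[
G(\xi)=\big(H(\xi),\ \eta_1\xi,\ R\,g(x)\big),
\]
where $\eta_1>0$ and $g$ is smooth, odd, and equal to ${\rm sign}(x)$ for $|x|\ge\eta_2$. This is a smooth embedding, so $q=2$ and $p_X=1/2$.

Where $|x|>\eta_2$, we have $|DG\,v|^2=|DH\,v|^2+\eta_1^2|v|^2$. Almost everywhere $DH$ has full rank and $x\ne0$. Choosing $\eta_2$ and then $\eta_1$ small therefore makes $\langle\sqrt\theta\rangle>1-\eta$, whatever the value of $R$. Part (b) gives the bound on $\Phi_N$. By symmetry $\E[g(x)\mid\cP_0]=0$, so $\Delta_*\to1$ as $R\to\infty$.
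\end{proof}

\subsection{Chua System}

With the parameters of \cite{carroll}, the equations are $\dot x=9[y-x-F(x)]$, $\dot y=x-y+z$, $\dot z=-\frac{100}7y$, where $F$ is piecewise linear. Either $x$ or $z$ gives the other variables by differentiation.

The poor results for $y$ were attributed in \cite{carroll} to the impossibility of recovering $x$ and $z$ from it. The whole past of $y$ does determine them. Integrating the third equation and applying the ergodic theorem gives, almost surely,
\begin{equation}
z(0)=\langle z\rangle-\frac{100}7\lim_{R\to\infty}\frac1R\int_{-R}^0\int_t^0y(t')\,dt'\,dt,
\label{integrate}
\end{equation}
and then $x=\dot y+y-z$. So $q=1$. This formula needs a long memory, and it is consistent with a short delay vector confusing the two lobes of the attractor.

\subsection{Hyperchaotic R\"ossler System}

The equations are $\dot x=-y-z$, $\dot y=x+0.25y+w$, $\dot z=3+xz$, $\dot w=-0.5z+0.05w$. The signal $z$ gives $x$, $y$ and $w$ in turn, and the signal $w$ gives $z$.

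For the signal $x$ we have $\delta z=-\delta y$, so
\[
\delta\dot y=0.25\,\delta y+\delta w,\qquad\delta\dot w=0.5\,\delta y+0.05\,\delta w.
\]
This linear system is a saddle, and its only bounded solution is zero. For the signal $y$ we have $\delta x=-\delta w$ and $\delta z=\delta\dot w$. Hence $1.5\,\delta\dot w=0.05\,\delta w$, and again all differences vanish.

Thus $q=1$ for every variable, including $z$ and $w$, whose reported errors were $0.26$ and $0.44$.

\subsection{H\'enon--Heiles System}

The equations are $\dot x=u$, $\dot y=v$, $\dot u=-x-2xy$, $\dot v=-y\pm y^2-x^2$. The usual sign is $+$, and the sign printed in \cite{carroll} is $-$. The argument applies to both.

The signal $x$ gives $u$, then $y$ from the third equation, and then $v$. The signal $y$ gives $v$ and $x^2$. By analyticity it therefore gives $(x,u)$ up to one overall sign. If $\mu$ is invariant under this change of sign, then $q=2$. As in (\ref{integrate}), the past of $u$ determines $x$ and the past of $v$ determines $y$.

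So $x$ and $u$ have $\Delta_*=0$, while for a symmetric measure $y$ and $v$ share one positive value of $\Delta_*$. The reported errors pair up in the same way: $0.07$ for $x$ and $u$, and $0.34$ for $y$ and $v$. The symbolic observability index instead pairs $x$ with $y$.

\section{Conclusions}

For flows that are exponentially mixing of all orders, the continuity statistic has the optimal threshold $P_{k,l}(1/2)$. A variable that stays above it determines the target almost surely. Just below it, almost all the variance of the target can be unrecoverable.

The three statistics can disagree because they depend on different quantities. The observability index $\theta$ measures local distortion. Whether the reservoir error can be made to vanish depends only on the global count $q$. The statistic $\Phi$ is bounded in terms of both, as in (\ref{summary}). The modified statistic $\Psi$ removes the distortion. Under the hypotheses of Theorem \ref{main}(c), with $k=l=1$, the rule $\Psi_N>3/4$ decides whether $\Delta_*=0$ with an error probability that tends to zero.

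These results are limits for noiseless data, and they give no bound on the record length required. They do not cover neighborhood sizes that grow with $N$. The conclusion $\Delta_*=0$ says that some reservoirs achieve arbitrarily small error, and a particular reservoir may still do badly. Among the five examples, (M) has been verified only for the Lorenz system, although the values of $q$ do not depend on it.

\end{document}
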